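\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pro}{Pro}
\newcommand{\RMap}{\mathbf{R}\mathrm{Map}}
\newcommand{\uMap}{\underline{\mathrm{Map}}}
\newcommand{\dSet}{\mathbf{dSet}}
\newcommand{\dP}{\mathbf{d}\widehat{\mathbf{Set}}}
\newcommand{\dC}{\mathbf{dCond}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\J}{\mathbb{J}}
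\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\lift}{\pitchfork}
\newcommand{\wt}{\widetilde}

\title{Universal model structures for profinite $\infty$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finest homotopy theories on dendroidal profinite sets for which profinite completion of $\infty$-operads is a left Quillen functor. In the model structure of Blom and Moerdijk, the weak equivalences between lean $\infty$-operads are the operadic ones. We construct a fibrantly generated model structure in which this holds between all objects whose underlying dendroidal set is an $\infty$-operad, and a Quillen equivalent one through which every left Quillen completion factors. We also construct the universal example whose cofibrations are the normal monomorphisms, and describe its fibrant objects explicitly. The two homotopy theories are those of $\infty$-operads internal to coherent condensed spaces and to profinite spaces.
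\end{abstract}

\section{Introduction}

The purpose of this paper is to find out how much information about $\infty$-operads a homotopy theory of dendroidal profinite sets can retain. Write $\dP$ for the category of dendroidal profinite sets and $U\colon\dP\to\dSet$ for the forgetful functor to dendroidal sets. Its left adjoint is \emph{profinite completion}. Motivated by work on the Grothendieck--Teichm\"uller group \cite{Hor,BHR}, Blom and Moerdijk constructed a fibrantly generated model structure on $\dP$ with two properties \cite[Theorem A]{BM}: completion is left Quillen from the operadic model structure of \cite{CM}, and a map between \emph{lean} (degreewise finite and coskeletal) $\infty$-operads is a weak equivalence precisely if it is one in $\dSet$. We call this the \emph{lean model structure}. In \cite{BM2} they proved that it presents the pro-category of $\pi$-finite $\infty$-operads, and that its weak equivalences between fibrant objects are the fully faithful and essentially surjective maps.

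A lean $\infty$-operad has contractible spaces of operations in high arity, and so the lean model structure loses information even about operads in finite sets. The unital associative operad is not fibrant in it \cite[Remark 5.20]{BM}. In fact it is weakly equivalent to the terminal operad (Example \ref{ex:ass}). The remedy in \cite{BM} is to pass to closed dendroidal sets, which model only operads with a unique constant of each colour.

Our main result removes the leanness hypothesis altogether. Call a dendroidal profinite set $X$ a \emph{compact $\infty$-operad} if $UX$ is an $\infty$-operad. Call a map $f$ an \emph{underlying equivalence}, an \emph{underlying fibration} or a \emph{hypercover} if $Uf$ is a weak equivalence, a fibration or a trivial fibration, respectively.

\begin{theoremA}\label{thmA}
The category $\dP$ carries two left proper model structures, the \emph{light} and the \emph{projective} one, which have the same weak equivalences and for which profinite completion is left Quillen. They have the following properties.
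\begin{enumerate}[(i)]
\item A map between arbitrary compact $\infty$-operads is a weak equivalence if and only if it is an underlying equivalence.
\item The light model structure is fibrantly generated.
\item In the projective model structure, the fibrant objects are the compact $\infty$-operads, the fibrations between them are the underlying fibrations, and the trivial fibrations are the hypercovers.
\item Profinite completion is left Quillen for a model structure $\cM$ on $\dP$ if and only if the identity is left Quillen from the projective model structure to $\cM$.
\end{enumerate}
\end{theoremA}

These model structures have fewer cofibrations than the lean one, whose cofibrations are all normal monomorphisms. Our second result is the optimal statement when the cofibrations are kept. A map of profinite sets is \emph{soft} if it has the right lifting property with respect to all monomorphisms. We call $X$ a \emph{soft $\infty$-operad} if the restriction map $X_T\to X(\Lambda^e[T])$ is soft for every inner horn, and so is the map sending an equivalence in $X$ to its source (see Definition \ref{def:soft}). All degreewise finite $\infty$-operads are soft.

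\begin{theoremA}\label{thmB}
There is a left proper, fibrantly generated model structure on $\dP$ whose cofibrations are the normal monomorphisms and whose fibrant objects are exactly the soft $\infty$-operads. The weak equivalences between these are the underlying equivalences, and profinite completion is left Quillen. Every model structure with the same cofibrations for which completion is left Quillen is a left Bousfield localization of this one.
\end{theoremA}

We call this the \emph{soft model structure}. With respect to it, completion is homotopically fully faithful on all degreewise finite $\infty$-operads. It also yields a description of the fibrant objects of the lean model structure: they are the soft $\infty$-operads that are inverse limits of lean ones (Proposition \ref{prop:lean}). Both new homotopy theories have an intrinsic description. Here a condensed space is called \emph{coherent} if it and all its iterated diagonals are quasi-compact.

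\begin{theoremA}\label{thmC}
The model structures of Theorem \ref{thmA} present the $\infty$-category of complete dendroidal Segal objects in coherent condensed spaces. The soft model structure presents the $\infty$-category of complete dendroidal Segal objects in profinite spaces.
\end{theoremA}

Finally, the hypothesis in Theorem \ref{thmA}(i) cannot be dropped, and the good properties of our three model structures cannot be combined in a single one.

\begin{theoremA}\label{thmD}
Let $\cM$ be a model structure on $\dP$ for which profinite completion is left Quillen.
\begin{enumerate}[(i)]
\item Some weak equivalence of $\cM$ is not an underlying equivalence.
\item If $\cM$ is fibrantly generated and has property (i) of Theorem \ref{thmA}, then some compact $\infty$-operad is not fibrant.
\item If the cofibrations of $\cM$ are the normal monomorphisms, then $\cM$ does not have property (i) of Theorem \ref{thmA}.
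\end{enumerate}
\end{theoremA}

As in \cite{BM,BM0}, we define weak equivalences by mapping into test objects and apply the dual of Kan's recognition theorem. Those papers rely on the test objects being cocompact, which reduces lifting problems to ordinary presheaves. Our test objects are only degreewise metrizable, and the main work is to do without this reduction. For Theorem \ref{thmA} we use a rectification result for condensed $\infty$-operads. For Theorem \ref{thmB} we use the normalization functor of \cite{BM}, together with a decomposition into metrizable pieces whose method goes back to Haydon \cite{Hay} and Shchepin \cite{Shc}; compare also \cite{MR}. The projective model structure is fibrantly transferred in the sense of Guetta, Moser, Sarazola and Verdugo \cite{GMSV}, but the usual transfer arguments are unavailable because $\dP$ is not locally presentable. Horn conditions relative to a class of covers are familiar from the theory of higher stacks, see for example \cite{BG}.

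\paragraph{Overview of the paper.} Section \ref{sec:prelim} fixes notation and proves two compactness lemmas. Section \ref{sec:cond} concerns condensed dendroidal sets and contains the rectification result. Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{sec:A} and \ref{sec:B}. In Section \ref{sec:compare} we compare with the lean model structure and prove Theorem \ref{thmD}, and in Section \ref{sec:infty} we prove Theorem \ref{thmC}.

\section{Dendroidal profinite sets}\label{sec:prelim}

This section collects the formal constructions that are used in all three model structures.

\subsection{Preliminaries}

\paragraph{Dendroidal sets.} We follow the conventions of \cite[\S2]{BM}, take the category $\Omega$ of trees to be skeletal, and identify a tree with the presheaf it represents. Skeleta refer to the size $|T|$ defined there. There are finitely many trees of each size, and $\partial T=\mathrm{sk}_{|T|-1}T$. For a normal monomorphism $K\to L$, the object $K\cup\mathrm{sk}_nL$ arises from $K\cup\mathrm{sk}_{n-1}L$ by attaching, for each $T$ of size $n$, one copy of $T$ along $\partial T$ for each $\mathrm{Aut}(T)$-orbit of new elements. We use two properties of the operadic model structure \cite{CM}.
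\begin{enumerate}[(D1)]
\item It is combinatorial and left proper. Its cofibrations are the normal monomorphisms, and these are generated by the maps $\partial T\to T$.
\item There is a countable set $\cH$ of trivial cofibrations between finite normal objects such that a map with fibrant codomain is a fibration if and only if it has the right lifting property with respect to $\cH$.
\end{enumerate}
For $\cH$ we take the inner horn inclusions and $\eta\to i_!H$, where $H$ is the finite simplicial set of \cite[\S5.2]{BM} classifying an arrow with a left and a right inverse. It follows from (D1) that weak equivalences are stable under filtered colimits \cite[Proposition 4.1]{RR}.

\paragraph{Notation.} Profinite sets are regarded as Stone spaces. We write $i\lift p$ if $i$ has the left lifting property with respect to $p$, and similarly for classes of maps. For $K\in\dSet$ and $X\in\dP$, let $X(K)=\lim_{T\to K}X_T$. This is a profinite set with underlying set $\Hom(K,UX)$. For $u\colon K\to L$ in $\dSet$ and $p\colon B\to A$ in $\dP$ we put
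\[\langle u,p\rangle\colon B(L)\longrightarrow B(K)\times_{A(K)}A(L).\]
Thus $u\lift Up$ if and only if $\langle u,p\rangle$ is surjective. The formula $(X^K)_T=X(T\times K)$ defines an object of $\dP$ lying over the cartesian exponential. If $K$ is degreewise finite, then $(-)^K$ is right adjoint to $-\times K$. For a profinite set $S$, we write $C(S,X)$ for the dendroidal set of continuous maps $S\to X_T$.

A monomorphism $X\to Y$ in $\dP$ is \emph{normal} if its underlying map is. We need two results from \cite[Lemma 5.1 and Proposition 4.9]{BM}.
\begin{enumerate}[(D1)]\setcounter{enumi}{2}
\item There is a degreewise finite normal dendroidal set $E$ such that $E\to *$ is a trivial fibration.
\item A map in $\dP$ with the left lifting property with respect to all trivial fibrations between lean $\infty$-operads is a normal monomorphism.
\end{enumerate}

\begin{remark}\label{rem:variants}
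The theorems of Sections \ref{sec:prelim}--\ref{sec:B} use nothing about dendroidal sets beyond the facts just listed. They therefore also hold for open and for closed dendroidal sets, and for simplicial sets with the Joyal or the Kan--Quillen model structure. We shall need the last of these, which we call the \emph{Kan--Quillen case}. There $\cH$ consists of all horn inclusions, $E$ is a point, and (D4) follows by testing against $D\to *$, where $D$ is the lean Kan complex representing $K\mapsto 2^{K_n}$.
\end{remark}

\paragraph{The recognition theorem.} By Stone duality, $\dP^{op}$ is the category of functors from $\Omega$ to Boolean algebras. This is a many-sorted variety with countably many finitary operations, so it is locally presentable. The dual of \cite[Theorem 11.3.1]{Hir} therefore gives the following. Let $\cQ\subseteq\cP$ be sets of maps in $\dP$, and let $\cW$ be a class of maps closed under retracts and satisfying two out of three. Call $i$ a cofibration if $i\lift\cQ$, and suppose that
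\begin{enumerate}[(R1)]
\item every map with the right lifting property with respect to the cofibrations lies in $\cW$;
\item a cofibration $i$ lies in $\cW$ if and only if $i\lift\cP$.
\end{enumerate}
Then $\cW$ is the class of weak equivalences of a model structure with generating fibrations $\cP$ and generating trivial fibrations $\cQ$.

\begin{lemma}\label{lem:pushout}
The functor $U$ preserves pushouts along monomorphisms.
\end{lemma}

\begin{proof}
Let $X\subseteq Y$ and $f\colon X\to Z$ be maps of profinite sets. The topological pushout $Z\cup_XY$ is compact. Its clopen subsets separate points, because each point of $Y\setminus X$ has arbitrarily small clopen neighbourhoods missing $X$, and for each clopen $V\subseteq Z$ the set $f^{-1}V$ is the trace on $X$ of a clopen subset of $Y$. Hence it is profinite.
\end{proof}

\subsection{Cylinders and path objects}

Let $\J^n$ be the dendroidal set whose value at $T$ is the set of all functions from the edges of $T$ to $\{0,\dots,n\}$. A map $X\to\J^n$ is just a (continuous) function $X_\eta\to\{0,\dots,n\}$. Let $M\mapsto\J M$ be the colimit-preserving functor from simplicial to dendroidal sets with $\J\Delta[n]=\J^n$. It preserves monomorphisms, since $\J\partial\Delta[n]$ is the subobject of non-surjective functions, and it sends finite simplicial sets to degreewise finite objects.

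For a monomorphism $v$ of finite simplicial sets, let $u\pp v$ denote the pushout-product of a map $u$ with $\J v$, formed with the cartesian product, and let $p^v$ denote the corresponding pullback-power of a map $p$. Then $\langle u,p^v\rangle=\langle u\pp v,p\rangle$. We write $\partial_n$ for the inclusion $\partial\Delta[n]\to\Delta[n]$.

\begin{lemma}\label{lem:cyl}
Consider either $\dSet$, or $\dP$ with any model structure whose cofibrations are the normal monomorphisms. If $u\colon K\to L$ is a cofibration, then so is $u\pp v$. It is trivial if $u$ is trivial, and also if $v$ is a horn inclusion and $K$ is normal. In $\dSet$, the normality of $K$ is not needed.
\end{lemma}

\begin{proof}
Let $v\colon M\to N$. By Lemma \ref{lem:pushout}, $u\pp v$ is a monomorphism with degreewise complement $(L\setminus K)\times(\J N\setminus\J M)$, so it is normal. The projections $K\times\J^n\to K$ are trivial fibrations. If $u$ is trivial, then so is $u\times\J^n$, and then so is $u\pp\partial_n$, by induction on $n$ and two out of three. This gives the claim for all $v$.

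If $K$ is normal, the functor $M\mapsto K\times\J M$ preserves finite colimits and cofibrations and sends each $\Delta[n]\to\Delta[0]$ to a weak equivalence. By the usual induction it sends horn inclusions to weak equivalences \cite[Proposition 3.6.8]{Hov}. The same holds for $L$, and two out of three applies. In $\dSet$ it is enough to treat the generators $\partial T\to T$.
\end{proof}

In particular, if $p$ is an underlying fibration then so is $p^v$, and $p^v$ is a hypercover if $p$ is one or if $v$ is a horn inclusion. In both $\dSet$ and $\dP$ we define
\[\Map(X,A)_\bullet=\Hom(X\times\J^\bullet,A).\]
In the situation of the lemma, $X\times\J^\bullet$ is a cosimplicial frame for normal $X$, so this is the derived mapping space when $A$ is fibrant. For $i\colon X\to Y$ and $p\colon B\to A$, let $\Map(i,p)$ be the map $\Map(Y,B)\to\Map(X,B)\times_{\Map(X,A)}\Map(Y,A)$. Then
\[v\lift\Map(i,p)\iff i\lift p^v\iff i\pp v\lift p.\]
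For $K\in\dSet$ and $A\in\dP$, we write $\uMap(K,A)$ for the simplicial profinite set $A(K\times\J^\bullet)$.

For maps $X\xrightarrow{f}Y\xrightarrow{p}A$ in $\dP$, the fibrewise mapping path object is
\[P_A(f)=X\times_Y\bigl(Y^{\J^1}\times_{A^{\J^1}}A\bigr).\]
We omit $A$ when it is terminal. Let $r\colon P_A(f)\to X$ be the projection and $q\colon P_A(f)\to Y$ the evaluation at the free end. The map $r$ is a pullback of $p^v$ for $v\colon\{0\}\to\Delta[1]$, and it has a section $s$ with $qs=f$. The map $q$ is a pullback of $p^{\partial_1}$ followed by a pullback of $pf$. This proves the following form of Brown's factorization lemma.

\begin{lemma}\label{lem:path}
The map $pf$ is a retract of $pq$. If $p$ and $pf$ are underlying fibrations, then $r$ is a hypercover and $q$ is an underlying fibration, which is a hypercover if and only if $f$ is an underlying equivalence.\qed
\end{lemma}

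\subsection{Two compactness arguments}

\begin{lemma}\label{lem:limit}
Consider a model structure on $\dP$ whose trivial fibrations are hypercovers. A weak equivalence $p$ that is a cofiltered limit of fibrations $p_\alpha$ is a hypercover.
\end{lemma}

\begin{proof}
Write $p=qj$ with $j$ a trivial cofibration and $q$ a trivial fibration. Since $j\lift p_\alpha$, the map of arrows $p\to p_\alpha$ factors through $q$. Hence a lifting problem of $\partial T\to T$ against $Up$ becomes solvable after projection to each $Up_\alpha$. The sets of solutions form a cofiltered system of non-empty profinite sets, and a point of the limit solves the original problem.
\end{proof}

A profinite set is \emph{light} if it is second countable. A dendroidal profinite set is light if it is so in each degree, and a map is light if its source and target are. Light objects are dual to countable algebras. They therefore form an essentially small category, closed under countable limits and under the functors $(-)^K$ for degreewise finite $K$. Moreover, for light $A$, the functor $\Hom(-,A)$ sends $\aleph_1$-cofiltered limits to colimits.

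By a \emph{$\sigma$-system} we mean an inverse system of light objects or maps, indexed by a directed poset in which increasing sequences have suprema, whose value at such a supremum is the limit along the sequence. Every map in $\dP$ is the limit of a $\sigma$-system, obtained from the countable subalgebras of the duals of its source and target.

\begin{lemma}\label{lem:LS}
Let $p$ be the limit of a $\sigma$-system $\{p_\alpha\}$. If $p$ is a hypercover, or an underlying fibration between compact $\infty$-operads, or both, then the same holds for $p_\alpha$ for a cofinal set of indices $\alpha$.
\end{lemma}

\begin{proof}
By (D1) and (D2), the hypothesis says that countably many $\sigma$-systems of maps of profinite sets $m_\alpha\colon Z_\alpha\to W_\alpha$ have surjective limits. Fix $\alpha_0$ and one of these systems. The image of $m_{\alpha_0}$ is a countable intersection of clopen sets, each containing the image of $\lim W_\alpha$. By compactness, each of them contains the image of some $W_\alpha$. Hence there is an $\alpha_1\geq\alpha_0$ such that $W_{\alpha_1}$ maps into the image of $m_{\alpha_0}$, for all the systems at once. Iterate this and let $\alpha=\sup\alpha_n$. Each fibre of $m_\alpha$ is the limit of a tower of non-empty fibres of the maps $m_{\alpha_n}$, so it is non-empty.
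\end{proof}

\section{Condensed dendroidal sets}\label{sec:cond}

We now embed $\dP$ in a category of sheaves, where the small object argument is available, and show how to return from there to $\dP$. As in \cite{BH}, we fix a universe of small sets. Profinite sets are small, and sheaves take values in the next universe.

\subsection{The local model structure}

Let $\bB$ be the category of Stone--\v Cech compactifications $\beta I$ of small sets. Its objects are projective with respect to surjections of profinite sets. A \emph{condensed set} is a presheaf $F$ on $\bB$ that sends finite coproducts to products. An ultrafilter $\omega$ on a set $I$ defines a \emph{stalk} $\operatorname{colim}_{I'\in\omega}F(\beta I')$. Stalks preserve finite limits and all colimits. A map that is surjective (or bijective) on all stalks is so on all sections, since every open cover of $\beta I$ is refined by a finite clopen partition. Let $\dC$ be the category of dendroidal objects in condensed sets. The next result is a standard construction in the style of Joyal and Jardine.

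\begin{proposition}\label{prop:local}
There is a left proper combinatorial model structure on $\dC$ whose weak equivalences are the stalkwise ones, with generating cofibrations $S\times\partial T\to S\times T$ for $S\in\bB$. A map with fibrant codomain is a fibration if and only if it is a sectionwise fibration. Pushouts along stalkwise normal monomorphisms are homotopy pushouts.
\end{proposition}

\begin{proof}
We apply Smith's theorem \cite[Theorem 1.7]{Bek}. The weak equivalences form an accessible class, closed under retracts and satisfying two out of three. A map with the right lifting property with respect to the generators is a sectionwise, hence stalkwise, trivial fibration. Cofibrations are stalkwise normal monomorphisms. Trivial cofibrations are therefore stalkwise trivial cofibrations, and so they are stable under pushouts and transfinite composition. This gives the model structure. Left properness and the last assertion can be checked on stalks, where they follow from (D1).

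The functors $S\times-$ are left Quillen, so fibrations are sectionwise fibrations. For the converse, call a map \emph{naive} if it is a sectionwise fibration between sectionwise fibrant objects. By (D2), a naive map is a stalkwise fibration. If it is also a weak equivalence, its matching maps are surjective on stalks, hence on sections, and it is a trivial fibration. Now consider a lifting problem of a trivial cofibration $X\to Y$ against a naive map $B\to A$. Apply the small object argument for the maps $S\times u$, with $u\in\cH$, to factor $Y\to A$ through $Y'$, and then to factor $X\to Y'$ through $X'$. The map $X'\to Y'$ is a naive weak equivalence. We thus find lifts $Y\to X'$ and $X'\to B$, whose composite solves the problem. So naive maps are fibrations.
\end{proof}

Define $y\colon\dP\to\dC$ by $yX(S)=C(S,X)$. This functor is fully faithful, since each profinite set is a quotient of an object of $\bB$. We have $yX(\beta I)=(UX)^I$, so the stalks of $yX$ are the ultrapowers of $UX$. Together with Lemma \ref{lem:pushout}, this shows the following.

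\begin{lemma}\label{lem:y}
The functor $y$ preserves finite limits, finite coproducts and pushouts along monomorphisms. It sends normal monomorphisms to stalkwise normal monomorphisms, hypercovers to trivial fibrations, and underlying fibrations between compact $\infty$-operads to fibrations between fibrant objects.\qed
\end{lemma}

A map in $\dP$ is a \emph{projective cofibration} if it has the left lifting property with respect to all hypercovers, and $X$ is \emph{projective} if $\varnothing\to X$ is one.

\begin{lemma}\label{lem:factor}
Every map $X\to Y$ in $\dP$ factors functorially as a projective cofibration followed by a hypercover. The functor $y$ sends projective cofibrations to cofibrations.
\end{lemma}

\begin{proof}
Put $X^{(-1)}=X$. For each tree $T$ of size $n$, let $I_T$ be the set of lifting problems of $\partial T\to T$ against $UX^{(n-1)}\to UY$. Form $X^{(n)}$ by attaching the finitely many objects $\beta I_T\times T$ along $\beta I_T\times\partial T$. This step does not change the values on trees of size less than $n$. The sequence is therefore eventually constant in each degree, and its colimit $X'$ satisfies $X'(\partial T)=X^{(|T|-1)}(\partial T)$. Hence $X'\to Y$ is a hypercover. The map $X\to X'$ is a projective cofibration, and $y$ sends it to a relative cell complex. The last claim follows by the retract argument.
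\end{proof}

For $X,A\in\dP$, let $\RMap(X,A)$ be the derived mapping space from $yX$ to $yA$, and let $[X,A]$ be its set of components. If $i$ is a projective cofibration, then so is $i\pp v$, by adjunction. For projective $X$ the object $y(X\times\J^\bullet)$ is thus a cosimplicial frame, and
\begin{equation}\label{eq:RMap}
\RMap(X,A)\simeq\Map(X,A)\qquad\text{for $X$ projective and $A$ a compact $\infty$-operad.}
\end{equation}

\subsection{Rectification}

Let $N$ be an $\infty$-operad. Two fillers $T\to N$ of a map $b\colon\partial T\to N$ are \emph{homotopic} if they lie in the same component of the fibre over $b$ of the Kan fibration $\Map(T,N)\to\Map(\partial T,N)$.

\begin{definition}\label{def:coh}
A fibrant object $Z$ of $\dC$ is \emph{coherent} if for all $S\in\bB$ and $b\colon\partial T\to Z(S)$ there are a map $S'\to S$ in $\bB$ and a filler $x$ of $b|_{S'}$ with the following property: for every $S''\to S$ in $\bB$, every filler of $b|_{S''}$ is homotopic to $g^*x$ for some map $g\colon S''\to S'$ over $S$.
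\end{definition}

If $A$ is a compact $\infty$-operad, then $yA$ is coherent, as one sees by choosing a surjection $S'\to S\times_{A(\partial T)}A_T$. Coherence is invariant under weak equivalences between fibrant objects. Indeed, these are sectionwise weak equivalences, and the condition concerns only the presheaf of components of the homotopy fibre over $b$.

\begin{lemma}\label{lem:weakRLP}
Let $g\colon M\to N$ be a map of dendroidal sets with $N$ an $\infty$-operad. Suppose that for each $a\colon\partial T\to M$, every filler of $ga$ is homotopic to the image of a filler of $a$. Then $M$ is an $\infty$-operad and $g$ is a weak equivalence.
\end{lemma}

\begin{proof}
The projection $M\times_NN^{\J^1}\to M$ is a trivial fibration with a section, so it suffices to show that $M\times_NN^{\J^1}\to N$ is a trivial fibration. A lifting problem consists of maps $a\colon\partial T\to M$ and $x\colon T\to N$ and an edge $e$ of $\Map(\partial T,N)$ from $ga$ to $x|_{\partial T}$. Lift $e$ to an edge from some $x_0$ to $x$, and choose a filler $a'$ of $a$ with $ga'$ homotopic to $x_0$. Filling a $2$-dimensional horn gives an edge over $e$ from $ga'$ to $x$, as required.
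\end{proof}

\begin{proposition}\label{prop:rect}
Let $X\in\dP$ and let $Z$ be coherent. Every map $yX\to Z$ factors as $yX\to yA\to Z$, where $A$ is a compact $\infty$-operad and $yA\to Z$ is a weak equivalence.
\end{proposition}

\begin{proof}
Put $A^{(-1)}=X$, and suppose that $yA^{(n-1)}\to Z$ has been constructed. For each $T$ of size $n$, choose a surjection $S_T\to A^{(n-1)}(\partial T)$ with $S_T\in\bB$. It determines a map $b_T\colon\partial T\to Z(S_T)$. Choose $S'_T\to S_T$ and $x_T$ as in Definition \ref{def:coh}, and form $A^{(n)}$ by attaching the objects $S'_T\times T$ along $S'_T\times\partial T$. By Lemma \ref{lem:y}, the fillers $x_T$ extend our map to $yA^{(n)}\to Z$. The sequence is eventually constant in each degree, so its colimit $A$ comes with a map $yA\to Z$.

Let $S''\in\bB$ and $a\colon\partial T\to yA(S'')$, with $|T|=n$. This is a map $S''\to A(\partial T)=A^{(n-1)}(\partial T)$, which we lift to $S_T$. Any filler of the image of $a$ in $Z(S'')$ is then homotopic to $g^*x_T$ for some $g\colon S''\to S'_T$ over $S_T$, and $g^*x_T$ is the image of a filler of $a$. By Lemma \ref{lem:weakRLP}, each $yA(S'')\to Z(S'')$ is a weak equivalence of $\infty$-operads. Taking $S''$ to be a point shows that $A$ is a compact $\infty$-operad.
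\end{proof}

\begin{corollary}\label{cor:strict}
Let $i\colon X\to Y$ be a map such that every map from $X$ to a light compact $\infty$-operad extends to $Y$. Then $[Y,A]\to[X,A]$ is surjective for every light compact $\infty$-operad $A$.
\end{corollary}

\begin{proof}
Represent $\varphi\in[X,A]$ by a weak equivalence $F\to yX$ and a map $F\to yA$. Factor the latter as a cofibration $F\to F'$ followed by a trivial fibration, and let $Z$ be a fibrant replacement of $yX\sqcup_FF'$. By left properness, $F'\to Z$ is a weak equivalence. So $Z$ is coherent, and $\varphi$ factors in the homotopy category through $yX\to Z$. By Proposition \ref{prop:rect}, it factors through an actual map $X\to A_1$ to a compact $\infty$-operad, followed by a class in $[A_1,A]$.

By \eqref{eq:RMap}, this class is represented by a hypercover $A_2\to A_1$ and a map $A_2\to A$. By Lemma \ref{lem:LS}, the arrow $A_2\to A_1$ maps to a hypercover $A'_2\to A'_1$ of light compact $\infty$-operads in such a way that $A_2\to A$ factors through $A'_2$. Hence $\varphi$ factors through the map $X\to A'_1$, and this map extends to $Y$.
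\end{proof}

\section{The light and projective model structures}\label{sec:A}

Let $\cQ_c$ be the set of light hypercovers, and let $\cP_c$ be the set of underlying fibrations between light compact $\infty$-operads, both taken up to isomorphism.

\begin{definition}
Let $\cW_c$ be the class of maps $X\to Y$ in $\dP$ such that $\RMap(Y,A)\to\RMap(X,A)$ is an equivalence for every light compact $\infty$-operad $A$.
\end{definition}

This class is closed under retracts, satisfies two out of three, and contains all hypercovers. By a \emph{resolution} of a map $i\colon X\to Y$ we mean a projective cofibration $\wt\imath\colon\wt X\to\wt Y$ between projective objects, with compatible hypercovers $\wt X\to X$ and $\wt Y\to Y$. Resolutions exist by Lemma \ref{lem:factor}. The following is the main step in the proof of Theorem \ref{thmA}.

\begin{proposition}\label{prop:key}
Let $i\colon X\to Y$ satisfy $i\lift\cQ_c$. Then $i\in\cW_c$ if and only if $i\lift\cP_c$.
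\end{proposition}

\begin{proof}
Note that $i$ is a normal monomorphism by (D4). Suppose that $i\lift\cP_c$, choose a resolution $\wt\imath$, and let $A$ be a light compact $\infty$-operad. The map $(A\to *)^{\partial_n}$ lies in $\cP_c$, so Corollary \ref{cor:strict} applies to $i\pp\partial_n$. The map of arrows $y(\wt\imath\pp\partial_n)\to y(i\pp\partial_n)$ is a weak equivalence on sources and on targets. Indeed, the product of a hypercover with any object is a hypercover, and the pushouts defining the sources are homotopy pushouts, being taken along the normal monomorphisms $\wt\imath\times\J\partial\Delta[n]$ and $i\times\J\partial\Delta[n]$. Thus $\wt\imath\pp\partial_n$ induces a surjection on $[-,A]$. Its image under $y$ is a cofibration between cofibrant objects and $yA$ is fibrant, so by homotopy extension every map to $A$ extends strictly along $\wt\imath\pp\partial_n$. This says that $\Map(\wt Y,A)\to\Map(\wt X,A)$ is a trivial fibration, and so $i\in\cW_c$.

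Conversely, suppose that $i\in\cW_c$, and let $p\colon B\to A$ be in $\cP_c$. Factor $i$ as a projective cofibration $j\colon X\to Y'$ followed by a hypercover $q\colon Y'\to Y$, and choose a resolution $\wt\jmath$ of $j$. The map $\Map(\wt\jmath,p)$ is a Kan fibration, as are the analogous maps for $A\to *$ and $B\to *$. The latter two are trivial by \eqref{eq:RMap}, since $\wt\jmath\in\cW_c$. Hence $\Map(\wt\jmath,p)$ is trivial, and $\wt\jmath\lift p$. In a left proper model category, a cofibration lifts against a fibration as soon as some cofibrant approximation to it that is again a cofibration does \cite[Proposition 13.2.1]{Hir}. Applying this in $\dC$ gives $j\lift p$.

Now let $a\colon X\to B$ and $b\colon Y\to A$ form a lifting problem for $i$. There is a map $l\colon Y'\to B$ with $lj=a$ and $pl=bq$. Since $p$ is light, Lemma \ref{lem:LS} shows that the map of arrows $(l,b)\colon q\to p$ factors through a light hypercover $q_\alpha$. Our lifting problem is then the composite $i\to q\to q_\alpha\to p$, and it has a solution because $i\lift q_\alpha$.
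\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply the recognition theorem to $\cQ_c\subseteq\cP_c\cup\cQ_c$ and $\cW_c$. The completions of the maps $\partial T\to T$ are cofibrations, so the maps in (R1) are hypercovers and lie in $\cW_c$. Condition (R2) is Proposition \ref{prop:key}. We obtain the light model structure, which is fibrantly generated. The functor $U$ sends the generating (trivial) fibrations to (trivial) fibrations, so completion is left Quillen.

To prove (i), let $f$ be a map between compact $\infty$-operads and let $q$ be as in Lemma \ref{lem:path}, with $A$ terminal. Then $f\in\cW_c$ if and only if $q\in\cW_c$. If $f$ is an underlying equivalence, then $q$ is a hypercover and lies in $\cW_c$. Conversely, $q$ is a cofiltered limit of maps in $\cP_c$ by Lemma \ref{lem:LS}. So if $q\in\cW_c$, it is a hypercover by Lemma \ref{lem:limit}.

The projective model structure has weak equivalences $\cW_c$, its cofibrations are the projective ones, and its fibrations are defined by the right lifting property. Projective cofibrations are cofibrations in the light model structure. Hence the fibrations of that model structure, as well as the hypercovers, are projective fibrations. Given a map, factor it as $pi$ with $i$ a trivial cofibration and $p$ a fibration in the light model structure, and then write $i=qj$ as in Lemma \ref{lem:factor}. Then $j$ is a projective cofibration in $\cW_c$, and $pq$ is a projective fibration. The other factorization is Lemma \ref{lem:factor}, and the retract argument shows that the projective fibrations in $\cW_c$ are exactly the hypercovers. This proves the model category axioms.

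Both model structures are left proper. Indeed, their cofibrations are normal monomorphisms, and $\RMap(-,A)$ sends pushouts along these to homotopy pullbacks, by Proposition \ref{prop:local} and Lemma \ref{lem:y}.

Completion sends normal monomorphisms to projective cofibrations by adjunction, and we have seen that it sends trivial cofibrations into $\cW_c$. So it is left Quillen for the projective model structure, and projective fibrations are underlying fibrations. Conversely, factor an underlying fibration between compact $\infty$-operads as $pf$, with $f\in\cW_c$ and $p$ a projective fibration. By (i), $f$ is an underlying equivalence. By Lemma \ref{lem:path}, $pf$ is a retract of $pq$ for a hypercover $q$, so it is a projective fibration. This proves (iii).

Finally, suppose that $U$ is right Quillen on $\cM$. By (iii), the identity from $\cM$ to the projective model structure preserves trivial fibrations and fibrations between fibrant objects. This is enough for it to be right Quillen \cite[Proposition 7.15]{JT}. The other implication in (iv) follows by composition.
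\end{proof}

\section{The soft model structure}\label{sec:B}

We turn to Theorem \ref{thmB}. After establishing the basic properties of soft fibrations, we show that they are generated by light ones, and then construct the model structure.

\subsection{Soft fibrations}

\begin{lemma}\label{lem:softsets}
Let $m\colon Z\to W$ and $s,t\colon R\to Z$ be maps of profinite sets.
\begin{enumerate}[(a)]
\item If $m$ is soft, then it is open and surjective.
\item Let $G$ be a finite group and let $m$ be an open surjective map of light profinite $G$-sets. Then $m$ has the right lifting property with respect to all monomorphisms of profinite $G$-sets for which $G$ acts freely on the complement.
\item If $s$ is open and the image of $(s,t)$ is an equivalence relation, then the quotient of $Z$ by this relation is profinite and the quotient map is open.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A soft map has a section, and indeed one through any given point of $Z$.

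(b) Write $Z$ as the limit of a tower of finite $G$-sets $F_n$ with $F_0=*$, and let $Z_n$ be the image of $Z$ in $W\times F_n$. Then $Z_0=W$ and $Z=\lim Z_n$. Each $Z_n$ is clopen because $m$ is open. So $Z_n$ and $Z_{n+1}$ are pulled back from a finite $G$-quotient of $W$, and $Z_{n+1}\to Z_n$ is a pullback of a surjection of finite $G$-sets. Such a surjection has the required property, since the monomorphisms in question are cofiltered limits of injections of finite $G$-sets with free complement \cite[Lemma 3.8]{BM}.

(c) The relation is closed, so the quotient is compact Hausdorff. The saturation $s(t^{-1}V)$ of an open set $V$ is open. The images of the clopen subsets of $Z$ therefore form a basis of clopen sets.
\end{proof}

\begin{definition}\label{def:soft}
A map $p$ in $\dP$ is a \emph{soft fibration} if $\langle u,p\rangle$ is soft for every $u\in\cH$. An object $A$ is a \emph{soft $\infty$-operad} if $A\to *$ is a soft fibration. Let $\cP_s$ be the set of soft fibrations between light soft $\infty$-operads, and let $\cQ_s\subseteq\cP_s$ consist of those that are underlying equivalences.
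\end{definition}

Soft fibrations are defined by a right lifting property, so they are closed under pullbacks, transfinite precomposition and retracts. Soft $\infty$-operads are compact $\infty$-operads. Surjections of finite sets are soft, so every fibration between degreewise finite $\infty$-operads lies in $\cP_s$.

\begin{lemma}\label{lem:softclosure}
Let $p\colon B\to A$ be a soft fibration between soft $\infty$-operads. Then $\langle u,p\rangle$ is soft for every trivial cofibration $u$ in $\dSet$. Consequently, $p^E\colon B^E\to A^E$ and all the maps $p^v$ are soft fibrations between soft $\infty$-operads.
\end{lemma}

\begin{proof}
For a monomorphism $S\to S'$ of profinite sets, $\langle u,p\rangle$ lifts against $S\to S'$ if and only if
\[C(S',B)\longrightarrow C(S,B)\times_{C(S,A)}C(S',A)\]
lifts against $u$. By (D2), the objects $C(S,A)$ and $C(S,B)$ are fibrant and $C(S',A)\to C(S,A)$ is a fibration. So the displayed map has fibrant codomain, and by (D2) again it is a fibration. The last assertion follows because $u\times E$ and $u\pp v$ are trivial cofibrations for $u\in\cH$.
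\end{proof}

\begin{lemma}\label{lem:softtriv}
A map $i$ satisfies $i\lift\cQ_s$ if and only if it is a normal monomorphism.
\end{lemma}

\begin{proof}
One direction follows from (D4). For the other, let $p\colon B\to A$ be in $\cQ_s$, let $u$ be $\partial T\to T$, and write $m\colon Z\to W$ for $\langle u,p\rangle$. This map is surjective, and we claim that it is open. Let $R\subseteq B(T\times\J^1)$ be the closed set of homotopies that are constant on $\partial T$ and have constant image in $A$. Let $s,t\colon R\to Z$ be the endpoint maps. The map $(s,t)\colon R\to Z\times_WZ$ is a pullback of $\langle u\pp\partial_1,p\rangle$, so it is surjective. The map $s$ is a pullback of $\langle u\pp v,p\rangle$ for $v\colon\{0\}\to\Delta[1]$, so it is soft by Lemma \ref{lem:softclosure}. The claim follows from Lemma \ref{lem:softsets}(a) and (c).

Now consider a lifting problem of a normal monomorphism $X\to Y$ against $p$. Put $Y^{(n)}=X\cup\mathrm{sk}_nY$, a degreewise closed subobject of $Y$, and suppose that a lift has been defined on $Y^{(n-1)}$. For each $T$ of size $n$ we obtain a continuous $\mathrm{Aut}(T)$-map $Y_T\to W$, with a lift to $Z=B_T$ on $Y^{(n-1)}_T$. By Lemma \ref{lem:softsets}(b), this lift extends equivariantly and continuously to $Y_T$. These extensions define a lift on $UY^{(n)}$. It is continuous, because each $Y^{(n)}_{T'}$ is the union of $X_{T'}$ and finitely many continuous images of the compact spaces $Y_T$ with $|T|\leq n$. Induction on $n$ completes the proof.
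\end{proof}

\subsection{Reduction to light objects}

The next proposition adapts Haydon's technique of admissible sets of coordinates \cite{Hay}.

\begin{proposition}\label{prop:decomp}
Let $p\colon X\to Y$ be a soft fibration between soft $\infty$-operads. Then $p$ is the limit of a $\sigma$-system of maps in $\cP_s$, and it is a transfinite precomposition of pullbacks of maps in $\cP_s$.
\end{proposition}

\begin{proof}
Choose a presentation by generators and relations of the algebra dual to $Y$, and enlarge it to a presentation of the dual of $X$, so that the inclusion induces $p$. Let $\Lambda_0\subseteq\Lambda$ be the two sets of generators and relations. A generator $\lambda$ of sort $T$ is a map from $X$ to the degreewise finite object $D_\lambda$ with $D_\lambda(K)=2^{K_T}$. Call $C\subseteq\Lambda$ a \emph{subpresentation} if it contains all generators occurring in its relations. It then presents the dual of an object $X_C$, which is light if $C$ is countable. The assignment $C\mapsto X_C$ sends directed unions to limits, and
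\begin{equation}\label{eq:union}
X_{C\cup C'}=X_C\times_{X_{C\cap C'}}X_{C'}.
\end{equation}
Put $Y_C=X_{C\cap\Lambda_0}$.

Fix $u\colon K\to L$ in $\cH$, and write $Z_C\to W_C$ for $\langle u,X_C\to Y_C\rangle$. Let $F_C$ be the product of the non-empty finite sets $D_\lambda(L)$ over the generators $\lambda\in C\setminus\Lambda_0$. Then $Z_C$ is the subset of $W_C\times F_C$ cut out by one clopen condition on $(w,f)$ for each $\lambda\in C\setminus\Lambda_0$. For a generator $\lambda$, the condition is that $f_\lambda$ restricts to the element of $D_\lambda(K)$ prescribed by $w$. For a relation, it is that the relation holds for the values of the generators given by $f$ and by the component of $w$ in $Y_C(L)$.

Since $Z_\Lambda\to W_\Lambda$ is soft, there is a retraction $\rho\colon W_\Lambda\times F_\Lambda\to Z_\Lambda$ over $W_\Lambda$. For each generator $\lambda\notin\Lambda_0$, the coordinate $\rho_\lambda$ takes values in a finite set, so it factors through $W_C\times F_C$ for a finite subpresentation $C$. We fix such factorizations. For $\lambda\in\Lambda\setminus\Lambda_0$, consider the following statements.
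\begin{enumerate}[(1)]
\item For all $(w,f)\in W_C\times F_C$, the point $w$ and the values $\rho_\mu(w,f)$ satisfy the condition indexed by $\lambda$.
\item If $\lambda$ is a generator, then $\rho_\lambda(w,f)=f_\lambda$ for all $(w,f)\in Z_C$.
\end{enumerate}
Each involves finitely many $\rho_\mu$, so it makes sense for all sufficiently large finite $C$. Each asserts that a clopen condition holds everywhere, and each is true for $C=\Lambda$. By compactness, both hold for some finite $C$, and then for all larger $C$. Letting $u$ range over $\cH$, we obtain a countable subpresentation $d(\lambda)$ containing $\lambda$ on which (1) and (2) make sense and hold for every $u$. For $\lambda\in\Lambda_0$, define $d(\lambda)\subseteq\Lambda_0$ by applying the same procedure to $Y\to *$.

Call $C$ \emph{admissible} if $d(\lambda)\subseteq C$ for all $\lambda\in C$. Admissible sets are closed under unions and intersections, $\Lambda_0$ is admissible, and every $\lambda$ lies in a countable admissible set. For admissible $C$, the maps $\rho_\lambda$ define a retraction $\rho_C\colon W_C\times F_C\to Z_C$ over $W_C$, naturally in $C$. Projections along products of non-empty finite sets are soft. Hence $X_C\to Y_C$ is a soft fibration, and in the same way $Y_C$ is a soft $\infty$-operad. The countable admissible sets thus index the required $\sigma$-system.

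Next, let $C'\subseteq C$ be admissible sets with the same intersection with $\Lambda_0$. Then $\langle u,X_C\to X_{C'}\rangle$ is the map $Z_C\to W_C\times_{W_{C'}}Z_{C'}$. By means of $\rho_C$ and $\rho_{C'}$, it is a retract of the projection $W_C\times F_C\to W_C\times F_{C'}$. So $X_C\to X_{C'}$ is a soft fibration. Choose a well-ordered family of countable admissible sets $C_\alpha$ covering $\Lambda$, and put $B_\alpha=\Lambda_0\cup\bigcup_{\gamma<\alpha}C_\gamma$. Then $p$ is the transfinite precomposition of the maps $X_{B_{\alpha+1}}\to X_{B_\alpha}$. By \eqref{eq:union}, each of these is a pullback of $X_{C_\alpha}\to X_{C_\alpha\cap B_\alpha}$, which lies in $\cP_s$.
\end{proof}

\subsection{Construction of the model structure}

Let $\cW_s$ be the class of maps $X\to Y$ for which $\Map(Y\times E,A)\to\Map(X\times E,A)$ is a weak homotopy equivalence for every light soft $\infty$-operad $A$. This class is stable under $\aleph_1$-cofiltered limits, because the objects $A^{E\times\J^n}$ are light.

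\begin{theorem}\label{thm:soft}
There is a left proper model structure on $\dP$ with weak equivalences $\cW_s$, generating fibrations $\cP_s$ and generating trivial fibrations $\cQ_s$. Its cofibrations are the normal monomorphisms, and its fibrant objects are the soft $\infty$-operads. Between fibrant objects, the fibrations are the soft fibrations and the weak equivalences are the underlying equivalences. Profinite completion is left Quillen.
\end{theorem}

\begin{proof}
The cofibrations were identified in Lemma \ref{lem:softtriv}. If $p\in\cP_s$, then $p^v\in\cP_s$, and $p^v\in\cQ_s$ for a horn inclusion $v$. Hence $\Map(i,p)$ is a Kan fibration for every normal monomorphism $i$, and it is trivial if $i\lift\cP_s$ or $p\in\cQ_s$.

For (R1), let $q$ have the right lifting property with respect to normal monomorphisms. Then so does $q\times E$, which is a map between normal objects and hence a homotopy equivalence with respect to the cylinder $-\times\J^1$. For light soft $A$, the two evaluations $A^{\J^1}\to A$ lie in $\cQ_s$ and have a common section. So $\J^1$-homotopic maps between normal objects induce homotopic maps on $\Map(-,A)$. It follows that $q\in\cW_s$.

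For (R2), let $i$ be a normal monomorphism. If $i\lift\cP_s$, then $i\times E\lift\cP_s$ by Lemma \ref{lem:softclosure}, so $i\in\cW_s$ by the first paragraph. Conversely, let $i\in\cW_s$ and let $p\colon B\to A$ be in $\cP_s$. The Kan fibration $\Map(i\times E,p)$ is trivial by two out of three, so $i\lift p^E$. Therefore $i\lift p'$, where $p'\colon A\times_{A^E}B^E\to A$ is the pullback of $p^E$. The projection $K\times E\to K$ is a natural weak equivalence between left Quillen endofunctors of $\dSet$. Passing to right adjoints, we see that $A\to A^E$ and $B\to B^E$ are underlying equivalences, and hence so is $f\colon B\to A\times_{A^E}B^E$. By Lemma \ref{lem:path}, $p=p'f$ is a retract of $p'q$ for a hypercover $q$. The description of $q$ preceding that lemma shows that $q\in\cQ_s$. So $i\lift q$, and hence $i\lift p$.

The model structure therefore exists, and $U$ is right Quillen by inspection of the generators. Left properness follows as in \cite[Theorem 5.12]{BM}: the functor $-\times E$ is a cofibrant replacement that preserves pushouts and cofibrations.

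All fibrations are soft fibrations. Proposition \ref{prop:decomp} gives the converse between soft $\infty$-operads, and in particular identifies the fibrant objects. Now let $p$ be a fibration between fibrant objects, written as the limit of a $\sigma$-system in $\cP_s$. If $p\in\cW_s$, it is a hypercover by Lemma \ref{lem:limit}. If $p$ is a hypercover, it is an $\aleph_1$-cofiltered limit of maps in $\cQ_s$ by Lemma \ref{lem:LS}, so $p\in\cW_s$. For a general map between fibrant objects, apply this to the maps $r$ and $q$ of Lemma \ref{lem:path}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Only the last assertion remains. Let $\cM$ be a model structure whose cofibrations are the normal monomorphisms and for which completion is left Quillen. In both $\cM$ and the soft model structure, $-\times E$ is a cofibrant replacement and $-\times\J^1$ is a cylinder on cofibrant objects. A map between cofibrant objects is a weak equivalence exactly if it induces bijections on homotopy classes of maps into fibrant objects. It therefore suffices to show that every fibrant object $X$ of $\cM$ is soft.

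Let $u\colon K\to L$ be in $\cH$, and let $w$ be $u$ or $\varnothing\to K$. The pushout-product of $w$ with a monomorphism of profinite sets is a normal monomorphism between normal objects. By Lemma \ref{lem:cyl} for $\cM$, the map $\langle w\pp v,X\to *\rangle$ is therefore soft for each horn inclusion $v$. This says that $\uMap(L,X)\to\uMap(K,X)$ is a soft fibration between soft objects in the Kan--Quillen case. It is an underlying equivalence, since $UX$ is an $\infty$-operad. By Theorem \ref{thm:soft} in the Kan--Quillen case, it has the right lifting property with respect to all monomorphisms of simplicial profinite sets. Taking constant ones shows that $X(L)\to X(K)$ is soft.
\end{proof}

\section{Comparison and sharpness}\label{sec:compare}

\subsection{Comparison with the lean model structure}

The lean model structure is a left Bousfield localization of the soft one. Its generating fibrations are the fibrations between lean $\infty$-operads, and its fibrant objects are inverse limits of lean $\infty$-operads \cite[Theorem 5.12 and Proposition 5.19]{BM}. We can now supply a converse to the last statement.

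\begin{proposition}\label{prop:lean}
If $X$ is a cofiltered limit of lean $\infty$-operads, then any fibrant replacement $f\colon X\to X'$ in the lean model structure is an underlying equivalence. An object is fibrant in the lean model structure if and only if it is a soft $\infty$-operad and a cofiltered limit of lean $\infty$-operads.
\end{proposition}

\begin{proof}
Both $X$ and $X'$ are cofiltered limits of lean $\infty$-operads, and lean objects are cocompact. So $f$ is a cofiltered limit of maps $f_\alpha\colon X_\alpha\to X'_\alpha$ between lean $\infty$-operads. The objects $P(f_\alpha)$ are lean \cite[Lemma 2.7]{BM}, so $q\colon P(f)\to X'$ is a cofiltered limit of generating fibrations. It is a lean weak equivalence, because $r\colon P(f)\to X$ is a pullback of the trivial fibration $(X')^{\J^1}\to X'$. By Lemmas \ref{lem:limit} and \ref{lem:path}, $f$ is an underlying equivalence.

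If $X$ is also soft and $f$ is chosen to be a cofibration, then $f$ is a trivial cofibration in the soft model structure. Hence $X$ is a retract of $X'$. The other implication was noted above.
\end{proof}

The same proof applies in the Kan--Quillen case. The role of the lean model structure is then played by Quick's model structure \cite{Qui}, in the form given to it in \cite[\S\S5--7]{BM0}.

A degreewise finite dendroidal set is its own completion. For degreewise finite $\infty$-operads $X$ and $A$, the simplicial set $\Map(X\times E,A)$ is the same in $\dSet$ and in $\dP$. Theorem \ref{thm:soft} thus has the following consequence.

\begin{corollary}
The derived completion functor to the soft model structure is fully faithful on degreewise finite $\infty$-operads.\qed
\end{corollary}

\begin{example}\label{ex:ass}
This fails for the lean model structure, where the nerve $N$ of the unital associative operad is weakly equivalent to the terminal object. Let $A$ be a lean $\infty$-operad, and for a colour $c$ let $A_c\subseteq A$ be the full suboperad on the colours equivalent to $c$. The map $\Map(E,A)\to\Map(N\times E,A)$ is the disjoint union of the corresponding maps for the distinct $A_c$. If there is no map $N\times E\to A_c$, both summands are empty. Otherwise $c$ carries a binary operation $\mu$ with a homotopy unit. Composing with $\mu$ and then inserting the unit exhibits the space of $n$-ary operations on $c$ as a homotopy retract of the space of $(n+1)$-ary ones. These spaces are contractible for large $n$ \cite[\S2.3]{BM}, hence for all $n$. So $A_c\to *$ is a weak equivalence, and both summands are contractible. Thus $N\to *$ induces equivalences on derived mapping spaces into all lean $\infty$-operads, and it is a lean weak equivalence.
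\end{example}

\begin{example}
The soft and lean model structures already differ on $\infty$-categories. Following Stralka \cite{Str}, order the Cantor set $P\subseteq[0,1]$ by declaring $x\preceq x'$ if $x=x'$ or $(x,x')$ is one of the removed intervals. This order is closed. Its nerve $X$ is soft, since $\langle u,X\to *\rangle$ is an isomorphism for all $u\in\cH$. A clopen up-set containing $0$ is all of $P$, as one sees by considering the least real number in its complement in $P$. So for every map $f$ from $X$ to a lean $\infty$-operad there is an arrow $f(0)\to f(1)$. If $X$ were a cofiltered limit of lean $\infty$-operads, compactness would give $0\preceq1$, which is false.
\end{example}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{thmD}]
(i) Let $R$ be the simplicial set with vertex set $\mathbb N$ obtained by joining each $n$ to $n+1$ by a copy of the nerve of the contractible groupoid on two objects. The inclusion $\eta\to i_!R$ of the vertex $0$ is a trivial cofibration, so its completion is a weak equivalence in $\cM$. Completion is given by $\beta$ in each degree. The source and target maps $R_1\to R_0$ have finite fibres, so no edge of the completion joins a principal ultrafilter to a non-principal one. The underlying simplicial set of the completion is therefore disconnected, and our map is not an underlying equivalence.

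(ii) Choose an uncountable regular cardinal $\kappa$ such that the sources and targets of the generating trivial fibrations are $\kappa$-cocompact. Cofibrations are then closed under $\kappa$-cofiltered limits. For each ordinal $\alpha<\kappa$, the map $\beta(\kappa\setminus\alpha)\times\eta\to\beta\kappa\times\eta$ is the completion of a normal monomorphism, hence a cofibration. So $S\times\eta\to\beta\kappa\times\eta$ is a cofibration, where $S=\bigcap_\alpha\beta(\kappa\setminus\alpha)$ is the non-empty space of uniform ultrafilters.

Let $A_T$ be the space of functions from the edges of $T$ to $S$. Then $A\to *$ is a hypercover, and by hypothesis a weak equivalence. If $A$ were fibrant, the identity of $S$ would extend to a retraction $\beta\kappa\to S$, and $S$ would have a dense subset of cardinality at most $\kappa$. But $\kappa$ has $\kappa^+$ unbounded subsets with pairwise bounded intersections \cite[Theorem II.1.2]{Kun}. These define $\kappa^+$ disjoint non-empty open subsets of $S$, a contradiction.

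(iii) Choose a continuous surjection from the Cantor set to $[0,1]$, and let $X$ be the nerve of the resulting equivalence relation. This is a compact $\infty$-operad whose space of equivalence classes of colours is $[0,1]$. Let $X\to X'$ be a fibrant replacement in $\cM$. By Theorem \ref{thmB}, $X'$ is soft. Applying Lemma \ref{lem:softsets}(c) to $X'(\eta\times\J^1)\rightrightarrows X'_\eta$, we see that its space of equivalence classes of colours is profinite. The induced continuous map from $[0,1]$ to this space is constant, so $X\to X'$ is not an underlying equivalence.
\end{proof}

\section{The underlying $\infty$-categories}\label{sec:infty}

It remains to prove Theorem \ref{thmC}. We first treat the projective model structure, and then locate the soft $\infty$-operads inside its underlying $\infty$-category.

\subsection{Coherent condensed spaces}

A \emph{condensed space} is a functor from $\bB^{op}$ to the $\infty$-category of spaces that preserves finite products; these are the pyknotic spaces of \cite{BH}. A \emph{complete dendroidal Segal object} in an $\infty$-category is a functor out of $\Omega^{op}$ that becomes a complete dendroidal Segal space on applying any corepresentable functor. These are finite limit conditions. By \cite{CM2}, the functor $N\mapsto\Map(-,N)$ identifies the $\infty$-category $\mathbf{Op}_\infty$ underlying $\dSet$ with that of complete dendroidal Segal spaces. An inverse is given by the right Quillen functor that takes vertices in each degree.

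\begin{lemma}\label{lem:localinfty}
The functor sending a fibrant $Z\in\dC$ to $T\mapsto\Map(T,Z(-))$ identifies the underlying $\infty$-category of $\dC$ with that of complete dendroidal Segal objects in condensed spaces. In the Kan--Quillen case, the underlying $\infty$-category is that of condensed spaces.
\end{lemma}

\begin{proof}
The projective model structure on functors $\bB^{op}\to\dSet$ presents the $\infty$-category of functors $\bB^{op}\to\mathbf{Op}_\infty$. Sheafification $a$ is left Quillen from it to $\dC$, preserves all weak equivalences, and has invertible counit. Its derived right adjoint is therefore fully faithful. The value $aF(S)$ is the filtered colimit of the products $\prod_kF(S_k)$ over the finite clopen partitions $\{S_k\}$ of $S$. So if $F$ is sectionwise fibrant and preserves finite products up to weak equivalence, then $F\to aF$ is a sectionwise weak equivalence to a fibrant object. The essential image thus consists of the product-preserving functors, and exchanging the variables $S$ and $T$ gives the result. The Kan--Quillen case is the same.
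\end{proof}

In the Kan--Quillen case, Definition \ref{def:coh} says that the diagonals $Z\to Z^{\partial\Delta[n]}$ are quasi-compact for all $n\geq0$, which is the notion of coherence used in the introduction. By Proposition \ref{prop:rect}, the coherent condensed spaces are those of the form $yK$ for a compact Kan complex $K$. They are closed under finite limits. Indeed, by \eqref{eq:RMap}, a cospan of them comes from a cospan of compact Kan complexes, and its homotopy pullback can be formed with Lemma \ref{lem:path}.

\begin{proposition}\label{prop:compactinfty}
The functor $y$ identifies the underlying $\infty$-category of the projective model structure with that of complete dendroidal Segal objects in coherent condensed spaces.
\end{proposition}

\begin{proof}
The functor $y$ preserves weak equivalences between fibrant objects, by Theorem \ref{thmA}(i) and Lemma \ref{lem:path}. For projective $X$, the object $X\times\J^\bullet$ is a frame in the projective model structure, so the induced functor is fully faithful by \eqref{eq:RMap}. By Proposition \ref{prop:rect} with $X=\varnothing$, its essential image consists of the coherent objects of $\dC$.

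For a compact $\infty$-operad $A$, each $\uMap(T,A)$ is a compact Kan complex, so the condensed spaces $\Map(T,yA(-))$ are coherent. Conversely, let $Z$ be fibrant with all $\Map(T,Z(-))$ coherent. Since $\partial T$ is a finite cell complex, $\Map(\partial T,Z(-))$ is built from these by finite limits and is coherent. Then the pullback of $\Map(T,Z(-))\to\Map(\partial T,Z(-))$ to any $S\in\bB$ is coherent, and so it receives a surjection from some $S'\in\bB$. This is the condition of Definition \ref{def:coh}.
\end{proof}

\subsection{Profinite spaces}

We use the following known results. Quick's model structure on simplicial profinite sets is simplicial and fibrantly generated, its cofibrations are the monomorphisms, and its weak equivalences are detected by mapping into lean Kan complexes \cite{BM0}. In particular, they are stable under cofiltered limits. It presents the $\infty$-category $\Pro(\mathcal S_\pi)$ of profinite spaces \cite{BHH}. The limit-preserving functor $F\mapsto\Map(-,F)$ from profinite spaces to condensed spaces is fully faithful \cite[Example 3.3.10]{BH}. On fibrant objects of Quick's model structure it is given by $y$. We call a condensed space \emph{profinite} if it lies in the essential image.

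The next lemma is related to a theorem of Kaminski \cite{Kam} on light profinite groupoids with open source and target maps. For connected condensed spaces with profinite homotopy groups, compare Clausen \cite[\S3]{Cla}.

\begin{lemma}\label{lem:profinite}
Let $K$ be a soft object in the Kan--Quillen case. Then $yK$ is profinite, and $C(S,K)\to\RMap(S,K)$ is an equivalence for every profinite set $S$.
\end{lemma}

\begin{proof}
Let $K\to K'$ be a fibrant replacement in Quick's model structure. Both statements hold for $K'$, by the full faithfulness just recalled. It suffices to show that $K\to K'$ is an underlying equivalence. For it is then a weak equivalence between fibrant objects of the soft model structure, and these are preserved by every functor $C(S,-)$, by Brown's lemma.

Suppose first that $yK$ is profinite. Any simplicial profinite set is the homotopy colimit of its profinite sets of simplices, both in Quick's model structure and after applying $y$. Hence, for $F$ fibrant in Quick's model structure, $\RMap(-,F)$ agrees with the derived mapping space in that model structure. So $yK\to yK'$ induces equivalences on mapping spaces into all profinite spaces, and by the Yoneda lemma it is an equivalence. Evaluation at the point gives the claim.

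Suppose next that $UK$ is connected, and choose a vertex $x$. Let $Z_n\subseteq K_n$ be the set of simplices with boundary at $x$, and let $R_n\subseteq K_{n+1}$ consist of those $\sigma$ with $d_0\sigma\in Z_n$ and $d_k\sigma=x$ for $k\geq2$. Then $\pi_n=\pi_n(UK,x)$ is the quotient of $Z_n$ by the image of $(d_0,d_1)\colon R_n\to Z_n\times Z_n$. The map $d_0$ is a pullback of the soft map $K_{n+1}\to K(\Lambda^1[n+1])$. So $\pi_n$ is profinite by Lemma \ref{lem:softsets}, and $y\pi_n$ is the $n$th homotopy sheaf of $yK$. Since $y$ is fully faithful, $G=\pi_1$ is a profinite group and $\pi_n$ is a profinite $G$-module for $n\geq2$. Therefore $BG$ and $K(\pi_n,n+1)\times_GEG$ are cofiltered limits of lean Kan complexes, and their images under $y$ are profinite by Proposition \ref{prop:lean}. The Postnikov tower of $yK$ converges, because it is computed sectionwise. It starts with $yBG$, and its $n$th step is a base change of the zero section $yBG\to y(K(\pi_n,n+1)\times_GEG)$; see \cite[\S7.2.2]{Lur}. Since profinite spaces are closed under limits, $yK$ is profinite, and the first case applies.

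In general, $\pi_0K$ is a profinite set by Lemma \ref{lem:softsets}(c), and it is fibrant in Quick's model structure by Proposition \ref{prop:lean}. We may therefore choose $K'$ with a fibration $K'\to\pi_0K$ under $K$. For each clopen $V\subseteq\pi_0K$, the map $K_V\to K'_V$ between the preimages of $V$ is a summand of a weak equivalence, hence a weak equivalence. Passing to the limit over the neighbourhoods of a point $b$, we find that the map of fibres $K_b\to K'_b$ is a fibrant replacement. As $K_b$ is soft and connected, this is an underlying equivalence. Since $UK\to UK'$ is the disjoint union of the maps $UK_b\to UK'_b$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The first statement is Proposition \ref{prop:compactinfty}. By Theorem \ref{thmA}(iv), the identity is right Quillen from the soft to the projective model structure. Let $A$ be a soft $\infty$-operad. For finite normal $K$, the simplicial profinite set $\uMap(K,A)$ is soft by Lemmas \ref{lem:cyl} and \ref{lem:softclosure}. By Lemma \ref{lem:profinite}, the derived identity functor thus lands among the complete dendroidal Segal objects in profinite spaces. We show that it is an equivalence onto these.

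For full faithfulness we must show, for each normal $X$, that the natural map
\[\theta_X\colon\Map(X,A)\longrightarrow\Map(\wt X,A)\simeq\RMap(X,A)\]
is an equivalence, where $\wt X\to X$ is the functorial projective replacement. Suppose first that $X=S\times K$, with $S$ a profinite set and $K$ finite and normal. The functor $F\mapsto K\times\J F$ from condensed simplicial sets to $\dC$ is left Quillen and preserves all weak equivalences, as one sees on stalks. By adjunction, $\theta_X$ is identified with $C(S,\uMap(K,A))\to\RMap(S,\uMap(K,A))$, which is an equivalence by Lemma \ref{lem:profinite}.

For general normal $X$, the free action of $\mathrm{Aut}(T)$ on $X_T$ has a clopen fundamental domain $S'_T$. Let $S_T\subseteq S'_T$ be the closed set of degenerate elements. By Lemma \ref{lem:pushout}, $\mathrm{sk}_{n-1}X\to\mathrm{sk}_nX$ is a pushout of the finite coproduct of the maps
\[S_T\times T\cup_{S_T\times\partial T}S'_T\times\partial T\longrightarrow S'_T\times T,\qquad |T|=n.\]
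Both $\Map(-,A)$ and $\RMap(-,A)$ send pushouts of normal objects along normal monomorphisms to homotopy pullbacks, and skeletal filtrations to homotopy limits. So $\theta_X$ is an equivalence.

For essential surjectivity, take a complete dendroidal Segal object in profinite spaces. The opposite of Quick's model category is combinatorial and simplicial. By \cite[Proposition 4.2.4.4]{Lur}, our object is therefore represented by an injectively fibrant functor $Z$ from $\Omega^{op}$ to simplicial profinite sets. For every monomorphism $S\to S'$ of profinite sets, injective fibrancy shows that $C(S',Z)\to C(S,Z)$ is a Reedy fibration between complete dendroidal Segal spaces. Let $A$ be the dendroidal profinite set of vertices of $Z$. Since taking vertices is right Quillen, each $C(S',A)\to C(S,A)$ is an operadic fibration. Hence $A$ is soft. The condensed $\infty$-operad $yA$ is obtained from $S\mapsto C(S,Z)$ by taking vertices, so under Lemma \ref{lem:localinfty} it corresponds to the object we started with.
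\end{proof}

\end{document}
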